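\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}

\begin{document}

\title{Vector fields vanishing on complete intersections in projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Few projective manifolds carry a vector field with a large zero locus. The dimension of the zero locus already restricts the Hodge numbers \cite{CL}, and if the locus is also sufficiently positive it can determine the manifold. In codimension one this is the following result of Mori and Sumihiro \cite{MS}, which Wahl \cite{Wahl} extended to normal varieties.

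\begin{thm}\label{wahl}
A smooth complex projective variety of dimension $n\geq2$ with a nonzero vector field vanishing on an ample effective divisor is isomorphic to $\PP^n$.
\end{thm}

Later generalizations, such as \cite{AW} and \cite{ADK}, concern ample subsheaves of the tangent bundle and its exterior powers. For zero loci of higher codimension, the closest earlier result is due to Eckl \cite[Theorem 1.2]{Eckl}: a smooth projective threefold is $\PP^3$ or the quadric $Q_3$ if a nonzero vector field vanishes on an irreducible reduced curve which is the intersection of two ample divisors. His proof relies on the classification of Fano threefolds. We show that the same alternative holds in every dimension and every codimension, and without irreducibility.

\begin{thm}\label{main}
Let $X$ be a smooth complex projective variety of dimension $n$. Let $D_1,\dots,D_k$, $1\leq k\leq n-1$, be ample effective divisors whose scheme theoretic intersection $Z$ has dimension $n-k$, and let $v\neq0$ be a vector field vanishing on $Z$. Assume one of the following:
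\begin{itemize}
\item[(a)] $Z$ is reduced;
\item[(b)] $k\leq 2$;
\item[(c)] the linear part of $v$ at some point of $Z$ is not nilpotent.
\end{itemize}
Then $X\cong\PP^n$, or $n\geq3$ and $X$ is the smooth quadric $Q_n$.

If exactly $r$ of the $D_i$ are hyperplane sections, the vector fields vanishing on $Z$ form a space of dimension $r(n+1)$ on $\PP^n$, and of dimension $\binom r2$ on $Q_n$.
\end{thm}

Thus all pairs $(X,Z)$ are determined: they occur exactly for $r\geq1$ on $\PP^n$ and for $r\geq2$ on $Q_n$. By (b), nothing at all has to be assumed about the curve in Eckl's theorem. The statement is sharp in the following respects.

\begin{itemize}
\item[(1)] \emph{$Z$ must have positive dimension.} On $\PP^1\times\PP^{n-1}$ take the $n$ divisors $(y_1-c_iy_0)x_i=0$ with distinct $c_i$. They meet in $n$ reduced points, and $x_1\,\partial/\partial x_1$ vanishes at all of them.
\item[(2)] \emph{Vanishing on $Z_{\rm red}$ is not enough.} The example given in \cite{Eckl} against reducible curves is $\PP^2\times\PP^1$ with $D_1=\{x_0y_1=x_2y_0\}$, $D_2=\{x_0y_0=0\}$ and $v=x_0\,\partial/\partial x_1$. Where $y_1=x_2=1$ the ideal of $Z$ is $(x_0-y_0,x_0^2)$. So $Z$ is not reduced, and $v$ vanishes on $Z_{\rm red}$ but not on $Z$.
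\item[(3)] \emph{The intersection must be proper, and an ample normal bundle is not enough.} The vector field $\mathrm{diag}(0,0,0,0,1)$ on the sixfold $\mathrm{Gr}(2,5)$ vanishes on $\mathrm{Gr}(2,4)$, which has codimension two and is cut out by four Pl\"ucker coordinates. On a general conic in $\mathrm{Gr}(2,4)$ the tangent bundle of $\mathrm{Gr}(2,5)$ is $\OO(2)^4\oplus\OO(1)^2$, so this conic has ample normal bundle.
\end{itemize}

We do not know whether the alternative (a)--(c) can be dropped altogether. The remaining case is that of a nonreduced $Z$ of codimension at least three along which $v$ is nilpotent. Remark~\ref{veryample} settles it when $\mathrm{Pic}\,X$ is generated by a very ample bundle.

As in \cite{Eckl}, we first use a variant of Wahl's theorem and the Lefschetz theorem to show that $X$ is a Fano manifold of Picard number one. Reducible $Z$ are handled by Mori's bend-and-break \cite{Mori}. The classification of Fano manifolds is then replaced by a local observation. Some complete intersection in $X$ is a cone, and its vertex is a smooth point of $X$. This forces the whole section ring of $X$ to be a complete intersection. The theorem of Przyjalkowski and Shramov \cite{PS} on automorphisms of weighted complete intersections finishes the proof.

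\subsubsection*{Notation}
We write $L_i=\OO_X(D_i)$, $s_i\in H^0(X,L_i)$ for an equation of $D_i$, and $X_j=D_1\cap\dots\cap D_j$. Thus $X_0=X$ and $X_k=Z$. A vector field vanishes on a subscheme $V$ if it is a section of $T_X\otimes\II_V$. For a line bundle $L$ on $S$ we put $R(S,L)=\bigoplus_{m\geq0}H^0(S,L^m)$. The space $N_1(X)$ consists of the rational $1$-cycles modulo numerical equivalence $\equiv$, and $\rho(X)$ is its dimension. The additive and multiplicative groups are $\C^+$ and $\C^*$.

\section{A variant of Wahl's theorem}

Let $R=\bigoplus_{m\geq0}R_m$ be a finitely generated graded algebra with $R_0=\C$. Call $R$ \emph{admissible} if at each closed point of $\mathrm{Spec}\,R$ other than the vertex there are nonvanishing homogeneous elements of coprime positive degrees. If $L$ is ample on a projective variety $S$, then $L^m$ is globally generated for all large $m$, so $R(S,L)$ is admissible. Graded quotients of admissible algebras are admissible.

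\begin{lem}\label{integer}
Let $R$ be admissible and let $\psi:R\to\C[\tau]$ be an algebra homomorphism whose image is not $\C$. Then
\[
\mu=\max\Big\{\frac{\deg\psi(h)}{m}\ :\ m>0,\ h\in R_m\Big\}
\]
exists and is a positive integer.
\end{lem}

\begin{proof}
The maximum is attained on a set of homogeneous generators, and it is positive. For $h\in R_m$ let $\chi(h)$ be the coefficient of $\tau^{\mu m}$ in $\psi(h)$, taken to be $0$ if $\mu m\notin\mathbb Z$. Since $\deg\psi(h)\leq\mu m$, this defines an algebra homomorphism $\chi:R\to\C$. It does not vanish on $R_+$. Hence it is nonzero on elements of coprime degrees, and $\mu\in\mathbb Z$.
\end{proof}

The next statement is a version of \cite[Proposition 2.4 and Lemma 2.7]{Wahl} and \cite[Theorem 2.2]{Eckl} for rings which need not be domains.

\begin{thm}\label{slice}
Let $R$ be admissible and let $\partial$ be a derivation of degree $-d<0$ whose image is not contained in the nilradical. Then $d=1$, and $R=A[t]$ is a polynomial ring in an element $t\in R_1$ over the graded algebra $A=\ker\partial$.
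\end{thm}

\begin{proof}
Choose a closed point $p$ of $\mathrm{Spec}\,R$ at which some $\partial h$ does not vanish, and put
\begin{equation}\label{psi}
\psi(h)=\sum_{i\geq0}(\partial^ih)(p)\,\frac{\tau^i}{i!}.
\end{equation}
Since $\partial^ih=0$ for $id>\deg h$, the number $\mu$ of Lemma~\ref{integer} is at most $1/d$. Hence $\mu=d=1$, and there is $h\in R_m$, $m>0$, for which $\partial^mh$ is a nonzero constant. Then $t=\partial^{m-1}h/\partial^mh$ satisfies $\partial t=1$. As $\partial$ is locally nilpotent, Taylor expansion in $t$ gives $R=A[t]$.
\end{proof}

\begin{cor}\label{cone}
Let $L$ be an ample line bundle on an irreducible projective variety $S$ of dimension at least $2$, and let $0\neq s\in H^0(S,L)$. If $R(S,L)$ has a nonzero derivation $\theta$ of degree $0$ with image in the ideal $(s)$, then all curves in $S$ are numerically proportional.
\end{cor}

\begin{proof}
Theorem~\ref{slice}, applied to $\theta/s$, gives $S=\mathrm{Proj}\,A[t]$. So $S$ is the image of the $\PP^1$-bundle $\PP(\OO\oplus L|_T)$ over $T=\mathrm{Proj}\,A$ under a morphism which contracts a section. Let $M$ be a line bundle on $S$ of degree zero on the image of a fibre. Its pullback comes from $T$ and is trivial on that section. Hence $M\equiv0$.
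\end{proof}

\section{Reduction to Picard number 1}\label{picard}

From now on $X$, $D_i$, $Z$ and $v$ are as in Theorem~\ref{main}.

\begin{lem}\label{basic}
Each $X_j$ is Cohen--Macaulay of pure codimension $j$, satisfies $H^0(\OO_{X_j})=\C$, and is connected in codimension one. For $j\geq1$, each component of $X_{j-1}$ contains a component of $X_j$. If $X_j$ is reduced, then $X_{j-1}$ is reduced, and it is smooth at the generic points of $X_j$.
\end{lem}

\begin{proof}
The $D_i$ are ample, so a component of $X_j$ of dimension greater than $n-j$ would give $\dim Z>n-k$. Hence $X_j$ is a local complete intersection of codimension $j$. Since $j<n$, the Koszul complex and Kodaira vanishing give $H^0(\OO_{X_j})=\C$. A connected Cohen--Macaulay scheme is connected in codimension one \cite{Ha}. Each component of $X_{j-1}$ meets the ample divisor $D_j$, and so contains a component of $X_j$. Finally, $X_{j-1}$ is smooth wherever its Cartier divisor $X_j$ is, and a generically reduced Cohen--Macaulay scheme is reduced.
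\end{proof}

\begin{lem}\label{lefschetz}
Let $m=\dim X_j\geq2$. Suppose that for every irreducible component $S$ of $X_j$ the curves in $S$ span a line in $N_1(X)$. Then $\rho(X)=1$.
\end{lem}

\begin{proof}
Components meeting in codimension one have a curve in common, so the line does not depend on $S$. Let $M$ be a divisor orthogonal to it and let $A$ be ample. Then
\[
M\cdot A^{m-1}\cdot L_1\cdots L_j=M^2\cdot A^{m-2}\cdot L_1\cdots L_j=0 .
\]
Cut out a smooth surface by general members of large multiples of $L_1,\dots,L_j$ and of $m-2$ copies of $A$. By the Hodge index theorem $M$ is numerically trivial on this surface. By the Lefschetz theorem $M\equiv0$ on $X$.
\end{proof}

Let $\Gamma$ be the identity component of the group of automorphisms of $X$ which restrict to the identity on the scheme $Z$. Its Lie algebra is $H^0(X,T_X\otimes\II_Z)\neq0$. It acts faithfully on the jets of high order at a point of $Z$, so it is a linear algebraic group. Hence it contains a subgroup $G$ isomorphic to $\C^*$ or $\C^+$. Under assumption (c) the group $\Gamma$ is not unipotent, and we take $G=\C^*$. We replace $v$ by the generator of $G$. In view of Theorem~\ref{wahl}, three cases have to be treated:
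\[
G=\C^*;\qquad G=\C^+\text{ and $Z$ reduced};\qquad G=\C^+\text{ and }k=2 .
\]

Every line bundle $L$ on $X$ has a $G$-linearization \cite{KKLV}. Since $H^0(\OO_Z)=\C$, the group acts on $L|_Z$ through a character. So there is a unique linearization which is trivial on $L|_Z$. Differentiating it gives an operator $\theta=\theta_L:L\to L$ with
\[
\theta(fh)=v(f)h+f\theta(h),\qquad \theta(L)\subset\II_Z L .
\]
These operators satisfy the Leibniz rule for tensor products. We say that $\theta_L$ vanishes on a subscheme $V$ if $\theta(L)\subset\II_VL$. In that case $v$ vanishes on $V$ too.

\subsection{Actions of $\C^*$}

\begin{claim}\label{semi}
The equations $s_i\in H^0(X,L_i)$ of $Z$ can be chosen semi-invariant.
\end{claim}

\begin{proof}
A tuple $\sigma=(\sigma_i)$ of sections $\sigma_i\in H^0(X,L_i\otimes\II_Z)$ defines a map
\[
\bigoplus L_i^{-1}|_Z\longrightarrow\II_Z/\II_Z^2\cong\bigoplus L_i^{-1}|_Z .
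\]
Its determinant lies in $H^0(\OO_Z)=\C$ and is multilinear in the $\sigma_i$. It equals $1$ for $\sigma=(s_i)$. Decomposing the $s_i$ into weight vectors, we find a semi-invariant tuple $\sigma$ with nonzero determinant. Its zero scheme $V$ coincides with $Z$ near $Z$.

The complement of $V$ is a union of $k$ affine open sets, so its homology vanishes in degrees above $n+k-1$. As $k<n$, we get $H^1(X,V;\Q)\cong H_{2n-1}(X\setminus V;\Q)=0$. Thus $V$ is connected, and $V=Z$.
\end{proof}

Number these sections so that exactly $s_1,\dots,s_p$ have nonzero weight.

\begin{claim}
$X_p$ is a connected component of the smooth fixed locus $X^G$.
\end{claim}

\begin{proof}
We work in the completed local ring at a point of $Z$, with maximal ideal $\mathfrak m$. Choose semi-invariant coordinates and invariant frames of the $L_i$. Then $s_i$ becomes a function $f_i\in\mathfrak m$ of the same weight. The ideal $\mathfrak f$ of $X^G$ is generated by the coordinates of nonzero weight, and it contains every element of nonzero weight. In particular $f_1,\dots,f_p\in\mathfrak f$.

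Since $G$ fixes the scheme $Z$, each coordinate $x$ of nonzero weight can be written $x=\sum g_if_i$. We may take the $g_i$ semi-invariant, with all terms of the weight of $x$. For $i>p$ we then have $g_i\in\mathfrak f$. Hence $\mathfrak f=(f_1,\dots,f_p)+\mathfrak m\mathfrak f$, and $\mathfrak f=(f_1,\dots,f_p)$ by Nakayama's lemma.

So $X_p$ and $X^G$ coincide near $Z$, and in particular $p\geq1$. Every component of $X_p$ meets $Z$. Therefore $X_p$ is reduced and is a union of components of $X^G$. It is connected by Lemma~\ref{basic}.
\end{proof}

\emph{From now on we replace $Z$ by the smooth variety $X_p$ whenever $G=\C^*$.} By Lemma~\ref{basic} the invariant scheme $S=X_{p-1}$ is reduced and irreducible. It is not fixed pointwise. So $\theta$ induces a nonzero derivation of $R(S,L_p)$, and its image lies in $(s_p)$. Corollary~\ref{cone} and Lemma~\ref{lefschetz} give $\rho(X)=1$.

\subsection{Actions of $\C^+$ with $Z$ reduced}

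Here the $X_j$ need not be invariant, and we use bend-and-break instead.

\begin{lem}\label{bend}
Let $B\subset X$ be an irreducible curve which is not fixed pointwise by $G=\C^+$, and let $L$ be ample. Then $B$ contains at most $L\cdot B$ fixed points. If equality holds, $B$ is numerically proportional to the closure of the orbit of a general point of $B$.
\end{lem}

\begin{proof}
Let $f:\tilde B\to X$ be the normalization of $B$, and consider the rational map
\[
\Phi:\tilde B\times\PP^1\dashrightarrow X,\qquad (x,\tau)\mapsto\tau\cdot f(x).
\]
It is regular for $\tau\neq\infty$. If $f(b)$ is a fixed point, then $\{b\}\times\PP^1$ is contracted. By the rigidity lemma $\Phi$ is undefined at $(b,\infty)$, since otherwise all nearby points would be fixed as well.

Resolve $\Phi$ by blowing up points, and compare the fibres over $0$ and $\infty$. This gives
\[
B\equiv B_\infty+\sum_b C_b ,
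\]
where $(b,\infty)$ runs through the points of indeterminacy. Here $B_\infty$ is an effective cycle, possibly zero, and $C_b$ is a nonzero effective cycle supported on the images of the exceptional curves over $(b,\infty)$. The inequality follows.

If equality holds, then $B_\infty=0$, every $f(b)$ is a fixed point, and $L\cdot C_b=1$ for all $b$. So each $C_b$ is an irreducible curve. The fibre over $b\in\tilde B$ of the blown-up surface then pushes forward to a multiple of $C_b$. The general fibre over $\tilde B$ pushes forward to an orbit closure. Hence all $C_b$, and therefore $B$, are proportional to that orbit closure.
\end{proof}

Choose $j\geq1$ such that $X_j$ is fixed pointwise and $X_{j-1}$ is not. Put $m=\dim X_{j-1}\geq2$, and let $S$ be a component of $X_{j-1}$ which is not fixed pointwise.

\begin{claim}
The curves in $S$ span a line in $N_1(X)$. No component of $X_{j-1}$ meeting $S$ in codimension one is fixed pointwise.
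\end{claim}

\begin{proof}
Let $c\in N_1(X)$ be the class of the orbit closure of a general point of $S$. Let $A$ be very ample, and let $B\subset S$ be the irreducible curve cut out by $m-1$ general members of $|A|$. By Lemma~\ref{basic} the divisor $D_j\cap S$ is generically reduced. So $B$ meets $D_j$ in $L_j\cdot B$ distinct points, and all of them are fixed. By Lemma~\ref{bend}, $B$ contains no other fixed point, and $A^{m-1}\cdot S\in\Q c$.

This holds for all very ample $A$. By polarization, $A_1\cdots A_{m-1}\cdot S\in\Q c$ for arbitrary divisors $A_i$. If $M\cdot c=0$, we obtain
\[
M\cdot A^{m-1}\cdot S=M^2\cdot A^{m-2}\cdot S=0 .
\]
By the Hodge index theorem for irreducible projective varieties \cite[Theorem 9.6.3]{Kl}, these two equations imply $M|_S\equiv0$. Thus every curve in $S$ has its class in $\Q c$.

Now let $P$ be a prime divisor of $S$ which lies on a second component of $X_{j-1}$. Then $X_{j-1}$ is singular along $P$, so $P\not\subset D_j$ by Lemma~\ref{basic}. Hence $B$ meets $P$ outside $D_j$, in a point which is not fixed.
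\end{proof}

Since $X_{j-1}$ is connected in codimension one, the claim applies to all of its components. Lemma~\ref{lefschetz} gives $\rho(X)=1$.

\subsection{Actions of $\C^+$ with $k=2$}

The Koszul complex and $H^1(X,L_2^{-1})=0$ give
\[
H^0(X,L_1\otimes\II_Z)=\C s_1\oplus H^0(X,L_1\otimes L_2^{-1})\,s_2 .
\]
If $L_1\cong L_2$, we choose a basis $s_1,s_2$ of this pencil with $s_1$ invariant. Otherwise we number the divisors so that $H^0(X,L_1\otimes L_2^{-1})=0$. In both cases $\theta s_1=0$.

Let $F$ be the largest divisor with $0\leq F\leq D_1$ on which $\theta_{L_1}$ and $\theta_{L_2}$ both vanish. If $F=D_1$, then $X\cong\PP^n$ by Theorem~\ref{wahl}. So assume $F\neq D_1$. Write $s_1=g\sigma$, where $g$ is an equation of $F$, and put $M=L_2\otimes\OO(F)$.

At a general point of a component of $D_1$, write $s_1=x^ae$ with a local coordinate $x$ and a frame $e$. The relation $\theta s_1=0$ reads $a\,v(x)e=-x\,\theta e$. Hence
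\begin{equation}\label{tangent}
v(x)\in(xg).
\end{equation}
The section $g$ of $\OO(F)$ is invariant. If $g=\gamma e'$ for a frame $e'$, then $\theta e'=-(v(\gamma)/\gamma)e'$. So \eqref{tangent} shows that $\theta_{\OO(F)}$ vanishes on $F$ too.

Let $L$ be any product of powers of $L_1$, $L_2$ and $\OO(F)$. Then $\theta_L$ vanishes on both $F$ and $Z$. Since $g$ and $s_2$ have no common factor, locally
\[
\theta(L)\subset\big((g)\cap(g\sigma,s_2)\big)L=g\,(\sigma,s_2)L .
\]
Let $S$ be a component of $D_1-F$. Then $\sigma|_S=0$, and $\theta/g$ preserves the ideal of $S$ by \eqref{tangent}. We therefore obtain operators
\[
\partial=\frac{\theta}{g s_2}\Big|_S\ :\ L|_S\longrightarrow(L\otimes M^{-1})|_S
\]
which satisfy the Leibniz rule. Let $B\subset S$ be a general curve cut out by very ample divisors.

\begin{claim}
If $F\cdot B\geq0$, then $\partial$ is nonzero on $R(S,L_2)$ and $F\cdot B=0$.
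\end{claim}

\begin{proof}
Suppose that $\partial$ kills $R(S,L_2)$. Then $v/g$, which is tangent to $S$, kills the function field of $S$, and so it vanishes on $S$. The operators $\partial$ on $L_1|_S$ and $L_2|_S$ are then $\OO_S$-linear, that is, they are sections of $M^{-1}|_S$. They are zero because $M\cdot B>0$. So $\theta_{L_1}$ and $\theta_{L_2}$ vanish on $F+S$, against the choice of $F$.

Take a general point $p\in S$ and trivialize the fibres of $L_2$ and $M$ at $p$. For $h\in H^0(S,L_2^m)$, the section $\partial^ih$ of $L_2^m\otimes M^{-i}$ is zero as soon as $i\,M\cdot B>m\,L_2\cdot B$. Hence \eqref{psi} defines a homomorphism $R(S,L_2)\to\C[\tau]$ with
\[
0<\mu\leq\frac{L_2\cdot B}{L_2\cdot B+F\cdot B}.
\]
By Lemma~\ref{integer} we must have $F\cdot B=0$.
\end{proof}

We deduce that $F=0$. Suppose not, and let $\beta<1$ be the minimum of $\mathrm{mult}_SF/\mathrm{mult}_SD_1$ over the components $S$ of $D_1$. If $\beta>0$, take a component $S$ attaining it. Then $F-\beta D_1$ is effective and does not contain $S$, so $F\cdot B\geq\beta L_1\cdot B>0$. If $\beta=0$, then some component $S\not\subset F$ meets $F$, because $D_1$ is connected. Again $F\cdot B>0$. Both cases contradict the claim.

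So $F=0$. The claim now shows that Corollary~\ref{cone} applies to every component of $D_1$, with $L=L_2$ and $s=s_2$. Lemma~\ref{lefschetz} gives $\rho(X)=1$.

\medskip
In all three cases $\rho(X)=1$, and $X$ is covered by the closures of the $G$-orbits, which are rational curves. Hence $X$ is a Fano manifold, and $\mathrm{Pic}\,X$ is generated by an ample line bundle $H$.

\section{The equations of $X$}\label{equations}

Put $R=R(X,H)$. By Kodaira vanishing, $H^i(X,H^m)=0$ for $0<i<n$ and all $m$. So $R$ is Cohen--Macaulay of dimension $n+1$. Away from the vertex, $\mathrm{Spec}\,R$ is a $\C^*$-bundle over $X$, and hence smooth.

\begin{thm}\label{ci}
$R$ is a quotient of a positively graded polynomial ring by a homogeneous regular sequence.
\end{thm}

\begin{proof}
The $s_i$ form a regular sequence in $R$. The ideal $I=(s_1,\dots,s_k)$ is saturated, because $R/I$ has positive depth. So $\theta$ is a nonzero derivation of $R$ of degree $0$ with $\theta(R)\subset I$.

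Choose a homogeneous basis of $I/R_+I$, ordered by increasing degree, in which $\theta$ is triangular. Lift it to homogeneous generators of $I$, again called $s_1,\dots,s_k$. They form a regular sequence, and every ideal $I_j=(s_1,\dots,s_j)$ is stable under $\theta$.

Let $j\geq1$ be minimal with $\theta(R)\subset I_j$, and put $R'=R/I_{j-1}$. Since $s_j$ is not a zero divisor in $R'$, the derivation induced by $\theta$ on $R'$ has the form $s_j\partial$. Here $\partial$ is a nonzero derivation of negative degree.

We may assume that the image of $\partial$ is not contained in the nilradical. Indeed, if $Z$ is reduced, which now includes the case $G=\C^*$, then $R'$ is reduced by Lemma~\ref{basic}. If $j=1$, then $R'=R$ is reduced. There remains the case $j=k=2$. If there the image of $\partial$ is nilpotent, then $v$ vanishes on the reduced divisor underlying $\{s_1=0\}$. This divisor is ample, so $X\cong\PP^n$ by Theorem~\ref{wahl}, and $R$ is a polynomial ring.

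Theorem~\ref{slice} now gives $R'=A[t]$. The prime ideal $\mathfrak p=A_+R'$ does not contain $t$, so it defines a smooth point of $\mathrm{Spec}\,R$. Thus $R'_{\mathfrak p}$ is the quotient of a regular local ring by the regular sequence $s_1,\dots,s_{j-1}$. It is therefore a complete intersection.

Write $A=P/\mathfrak a$ with a positively graded polynomial ring $P$. Then $R'_{\mathfrak p}$ is the quotient of the regular local ring $P[t]_{P_+P[t]}$ by the extension of $\mathfrak a$. This extension has the same height and the same minimal number of generators as $\mathfrak a$. Hence $A$ is a complete intersection, and so is $R'=A[t]$. Finally, a local ring is a complete intersection if its quotient by a regular sequence is one \cite[Theorem 2.3.4]{BH}. So $R$ is a complete intersection at the vertex. As $R$ is graded, this is the assertion.
\end{proof}

\begin{rem}\label{veryample}
Suppose it is given that $\mathrm{Pic}\,X$ is generated by a very ample bundle $H$. Then none of (a)--(c) is needed. If $\theta(R_1)$ were contained in $I_{j-1}$, then $\theta$ would vanish on the subscheme defined by this saturated ideal. That would give $\theta(R)\subset I_{j-1}$, against the choice of $j$. So $\partial(R'_1)$ contains a nonzero constant, and the proof above applies.
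\end{rem}

\section{Projective spaces and quadrics}

\subsection{Weighted complete intersections}

A weighted projective space $\PP=\PP(a_0,\dots,a_N)$ is \emph{well formed} if any $N$ of the weights have greatest common divisor $1$. A subvariety of such a space is well formed if it meets $\mathrm{Sing}\,\PP$ in codimension at least two. We use the following result, which rests on a vanishing theorem of Flenner \cite{Fl}.

\begin{thm}[{\cite[Theorem 1.3]{PS}}]\label{ps}
Let $X$ be a smooth well formed weighted complete intersection of dimension $n$, with $n\geq3$ or $K_X\neq0$. Then $\mathrm{Aut}\,X$ is finite unless $X$ is isomorphic to $\PP^n$ or to a quadric hypersurface in $\PP^{n+1}$.
\end{thm}

Theorem~\ref{ci} presents $X=\mathrm{Proj}\,R$ as a complete intersection in some $\PP(a_0,\dots,a_N)$. Since $R$ is admissible, at each point of $X$ the weights of the nonvanishing coordinates have greatest common divisor $1$. So $X$ avoids the singular locus. Moreover $X$ meets every coordinate hyperplane, so the ambient space is well formed.

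As $X$ is Fano and $G\subset\mathrm{Aut}\,X$, Theorem~\ref{ps} shows that $X\cong\PP^n$ or $X\cong Q_n$. The surface $Q_2$ is excluded because $\rho(X)=1$. This proves the first part of Theorem~\ref{main}.

\subsection{The vector fields}

Let $X$ be $\PP^n$, or $Q_n$ with $n\geq3$. Let $Z$ be any complete intersection of positive dimension in $X$, with ideal $I\subset R$. The linear forms in $I$ make up a space $W\subset R_1$ of dimension $r$.

Every vector field on $X$ comes from a derivation of $R$ of degree $0$, unique up to multiples of the Euler derivation. If the vector field vanishes on $Z$, the derivation acts on $H|_Z$ by a scalar, and exactly one choice makes this scalar zero. Since $R$ is generated by $R_1$, we obtain
\[
H^0(X,T_X\otimes\II_Z)\cong\{\theta\in\mathrm{Der}(R)_0\ :\ \theta(R_1)\subset W\}.
\]

On $\PP^n$ this space is $\mathrm{Hom}(R_1,W)$, of dimension $r(n+1)$.

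On the quadric $\{q=0\}$, such a $\theta$ is an endomorphism of $R_1$ with image in $W$ and with $\theta q=\lambda q$ for some $\lambda\in\C$. If $\lambda\neq0$, then $q$ lies in the ideal generated by $W$. The forms in $W$ would then cut out a subspace of codimension $r-1$ in $Q_n$, contrary to Lemma~\ref{basic}. Hence $\theta\in\mathfrak{so}(q)\cong\bigwedge^2R_1$. The elements of $\bigwedge^2R_1$ with image in $W$ form the subspace $\bigwedge^2W$, of dimension $\binom r2$. This completes the proof of Theorem~\ref{main}. \qed

\end{document}
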